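\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\e}{{\boldsymbol{e}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mp}{\mathrm{Mp}_2(\mathbb{Z})}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Hecke Operators on Vector-Valued Modular Forms\\ and the Euclidean Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchard, Creutzig and Joshi defined Hecke operators $\mathcal{T}_r$ from
modular forms for the Weil representation of an even lattice $L$ to modular
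forms for the rescaled lattice $L(r)$. They showed that $\mathcal{T}_r$
corresponds to the classical Hecke operator under pairing with Siegel theta
functions, and deduced that it preserves modularity. We give a short proof of
both statements, for every lattice, weight and $r$. The first holds term by
term. For the second we use no theta functions: each summand of
$\mathcal{T}_r$ belongs to a coset of $\mathrm{SL}_2(\Z)$, and the Euclidean
algorithm shows that the modular group permutes the summands as it permutes
the cosets. The Hecke relations and the comparison with the operators of
Bruinier--Stein then take a few lines each.
\end{abstract}

\section{Introduction}

Generating functions in string theory are often predicted to be modular long
before their formulae give any hint of it. The generating functions of
vertical D4-D2-D0 bound states on K3-fibered Calabi--Yau threefolds
\cite{orig} are an example. In rank $r$ they are finite sums that resemble a
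Hecke transform of the rank one function, but the lattice governing their
transformation law is rescaled by $r$.

Bouchard, Creutzig and Joshi \cite{BCJ} turned these sums into operators
$\mathcal{T}_r$ on vector-valued modular forms for an arbitrary even lattice.
The operators have since been applied to mock modular generating functions
\cite{AGMP} and appear in work on the Gromov--Witten theory of abelian
varieties \cite{Ob}. The proof in \cite{BCJ} that they preserve modularity
passes to scalar-valued functions of additional variables and then back.

A classical Hecke transform is modular because it is a sum over cosets, and
the modular group permutes the cosets. In this paper we show that
$\mathcal{T}_r[\psi]$ is modular for the same reason.

\subsection{Summary of results}

Let $L$ be a non-degenerate even lattice, $\rho_L$ its Weil representation and
$\Theta_L$ its Siegel theta function. Let $T_r$ be the classical Hecke
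operator. We prove (Theorem~\ref{t:main}) that for every $r\geq1$ and every
vector-valued modular $\psi$ of type $\rho_L$:
\begin{itemize}\itemsep=0pt
\item $T_r[\langle\psi,\Theta_L\rangle]
      =\langle\mathcal{T}_r[\psi],\Theta_{L(r)}\rangle$;
\item $\mathcal{T}_r[\psi]$ is vector-valued modular of type $\rho_{L(r)}$,
      with the same weight as $\psi$.
\end{itemize}
These are Theorem~3.9 and Corollary~3.10 of \cite{BCJ}. The first is a formal
identity, and the substance lies in the second.

The idea is to regard all the vectors involved as periodic functions on
$L\otimes\Q$, and the scale of the quadratic form as a variable. The
generator $S$ then acts by a finite Fourier transform, and the summands of
$\mathcal{T}_r$ are given by an action of upper triangular matrices. The
Fourier transform exchanges the entries of a diagonal matrix. Together with
the relation $STS=T^{-1}ST^{-1}$, this performs one step of the Euclidean
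algorithm, and modularity follows by induction (Proposition~\ref{p:cosets}).

The only result we quote for Theorem~\ref{t:main} is that the Weil
representation of an even lattice is a representation, which the statement of
the theorem already presupposes.

\subsection{Comparison to other constructions}

\subsubsection{Earlier proofs}

Operators of this kind go back to the operators $V_r$ on Jacobi forms of
Eichler--Zagier \cite{EZ}, and Raum \cite{Raum} transferred them to
vector-valued forms for positive definite lattices. For the hyperbolic
lattices that occur there, \cite{orig} contains both an argument through theta
functions and a longer direct verification.

The general proof in \cite{BCJ} has four ingredients: Borcherds'
transformation law for $\Theta_L$ \cite[Theorem~4.1]{Bo}, which rests on
Poisson summation; the linear independence of the components of $\Theta_L$,
which requires Jacobi-like variables; the modularity of scalar-valued Hecke
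transforms in those variables; and a rescaling formula for theta functions.
Our proof of modularity uses none of the four. It manipulates finite sums
only, and it gives the transformation of each summand separately. Our proof of
the theta identity is the rescaling computation of \cite[Lemma~2.12]{BCJ},
performed on a single exponent.

\subsubsection{Comment on the Weil representation for similitudes}

Treating the scale of the quadratic form as a variable is an established idea.
Definition~\ref{d:slash} is an elementary version of the extension of the Weil
representation to $\mathrm{GL}_2$ used by Waldspurger \cite{Wa}; see also
\cite[Section~2.1]{YZZ}. The exchange relation for diagonal matrices, and the
method of working with generators and relations, are found in
Jacquet--Langlands \cite[Section~1]{JL}. Descent along a continued fraction is
familiar from modular symbols \cite{Ma}. We use no result from these works.
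Our contribution is to combine the ideas so that the extended representation,
with its metaplectic cocycle, never has to be constructed.

\subsection{Outline}

Section~\ref{s:pre} fixes notation and writes the Weil representation in terms
of periodic functions. The main theorem is stated and proved in
Sections~\ref{s:statement}--\ref{s:proof}. The remainder consists of
by-products: the Hecke relations in Section~\ref{s:relations}, and the
comparison with Bruinier--Stein in Section~\ref{s:BS}.

\section{Preliminaries}\label{s:pre}

Throughout, $L$ is a non-degenerate even lattice of rank $n$ and signature
$(b^+,b^-)$, with quadratic form $q(x)=\frac12(x,x)$, dual lattice $L'$ and
discriminant group $A=L'/L$. We put $\sgn(L)=b^+-b^-$, $V=L\otimes\Q$,
$W=L\otimes\mathbb{R}$ and $\e(x)=\exp(2\pi{\rm i}x)$. The lattice $L(r)$ is
$L$ with the form $q_r=rq$, and its discriminant group is
$A(r)=\frac1rL'/L$.

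\subsection{Vector-valued modularity}

The metaplectic group $\Mp$ consists of the pairs $(M,\phi)$ with
$M=\smat abcd\in\Gamma:=\mathrm{SL}_2(\Z)$ and $\phi$ a holomorphic square
root of $c\tau+d$ on the upper half-plane $\mathbb{H}$. Its generators
$T=\big(\smat1101,1\big)$ and $S=\big(\smat0{-1}10,\sqrt\tau\big)$ satisfy
$(ST)^3=S^2$, that is,
\begin{equation}\label{eq:braid}
STS=T^{-1}ST^{-1}.
\end{equation}
We also write $S$ and $T$ for the underlying matrices. For every
non-degenerate even lattice, the formulae
\begin{equation}\label{eq:weil}
\rho_L(T)e_\lambda=\e(q(\lambda))e_\lambda,\qquad
\rho_L(S)e_\lambda=\frac{\e(-\sgn(L)/8)}{\sqrt{|A|}}
\sum_{\mu\in A}\e(-(\lambda,\mu))e_\mu
\end{equation}
define a unitary representation of $\Mp$ on $\C[A]$, the \emph{Weil
representation} \cite{We}; see \cite[Section~2]{BS}. Here the standard basis
$\{e_\lambda\}$ is orthonormal, and $\langle\cdot,\cdot\rangle$ is antilinear
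in the second entry.

To match the generality of \cite{BCJ}, we let functions depend on
$z=(\tau,\alpha,\beta)\in X:=\mathbb{H}\times W\times W$. The group
$G=\mathrm{GL}_2^+(\Q)$ acts on $X$ by
$Mz=(M\tau,a\alpha+b\beta,c\alpha+d\beta)$. The variables $\alpha,\beta$ play
no role in the proof of modularity. Fix $v,\bar v\in\frac12\Z$ and set
\[
\kappa=v+\bar v+\frac n2 .
\]
This is the number denoted $w+\bar w$ in \cite{BCJ}.

\begin{Def}
A real analytic $\psi=\sum_\lambda\psi_\lambda e_\lambda\colon X\to\C[A]$ is
\emph{vector-valued modular} of weight $(v,\bar v)$ and type $\rho_L$ if it is
fixed by the right action
\begin{equation}\label{eq:petersson}
\big(\psi|(M,\phi)\big)(z)=\phi(\tau)^{-2v}\,\overline{\phi(\tau)}^{\,-2\bar v}
\rho_L(M,\phi)^{-1}\psi(Mz)
\end{equation}
of $\Mp$. We write $M_{v,\bar v,L}$ for the space of such functions.
\end{Def}

\subsection{Lattices, periodic functions and the Weil representation}

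Let $\mathcal{S}$ be the space of functions $f\colon V\to\C$ that are
supported on some lattice and periodic under some lattice (all lattices have
full rank). If $f$ is $NL$-periodic, with $N\in\Q_{>0}$, we write
\[
\int f(y)\,{\rm d}y=N^{-n}\sum_{y\in V/NL}f(y).
\]
This finite sum is unchanged when $N$ is replaced by a multiple, so it does
not depend on $N$. It is translation invariant, and
$\int f(ly)\,{\rm d}y=l^n\int f(y)\,{\rm d}y$ for $l\in\Q_{>0}$. For
$t\in\Q_{>0}$ define
\[
(\mathcal{F}_tf)(x)=C\,t^{-n/2}\int f(y)\,\e\big(t(x,y)\big)\,{\rm d}y,
\qquad C=\frac{\e(\sgn(L)/8)}{\sqrt{|A|}}.
\]

Let $N$ be a positive integer with $tN^2\in\Z$. Then $NL$ with the form $tq$
is an even lattice $L_{N,t}$ of signature $(b^+,b^-)$. Its discriminant group
$A_{N,t}=\frac1{tN}L'/NL$ has order $t^nN^{2n}|A|$. We identify $\C[A_{N,t}]$
with the space of $NL$-periodic functions on $V$ supported on $\frac1{tN}L'$.
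For fixed $t$, every $f\in\mathcal{S}$ lies in this space once $N$ is
sufficiently divisible. Note that $L_{1,r}=L(r)$.

\begin{lem}\label{l:fourier}
On $\C[A_{N,t}]$, the operator $\rho_{L_{N,t}}(T)^{-1}$ is multiplication by
$\e(-tq(x))$, and $\rho_{L_{N,t}}(S)^{-1}=\mathcal{F}_t$.
\end{lem}

\begin{proof}
The first claim is \eqref{eq:weil}. For the second, let $f\in\C[A_{N,t}]$. If
$x\notin\frac1{tN}L'$, then translating $y$ by a suitable element of $NL$
multiplies $(\mathcal{F}_tf)(x)$ by a number other than $1$, so
$(\mathcal{F}_tf)(x)=0$. If $x\in\frac1{tN}L'$, the integrand is
$NL$-periodic, and
\[
(\mathcal{F}_tf)(x)=\frac{\e(\sgn(L)/8)}{\sqrt{|A_{N,t}|}}
\sum_{y\in A_{N,t}}f(y)\,\e\big(t(x,y)\big).
\]
By \eqref{eq:weil} this is the adjoint, hence the inverse, of
$\rho_{L_{N,t}}(S)$.
\end{proof}

\subsection{Siegel theta functions}

Choose an orthogonal splitting of $W$ into a positive and a negative definite
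subspace, with projections $x\mapsto x_\pm$, and put
\[
Q(z,x)=\tau q\big((x+\beta)_+\big)+\bar\tau q\big((x+\beta)_-\big)
-\big(x+\tfrac\beta2,\alpha\big).
\]
The Siegel theta function of $L(r)$ is the absolutely convergent series
\[
\Theta_{L(r)}(z)=\sum_{x\in\frac1rL'}\e\big(rQ(z,x)\big)\,e_{x+L},
\]
and $\Theta_L$ is the case $r=1$. We need nothing about it beyond this
definition.

\section{Hecke operators}

\subsection{Hecke operators on $M_{v,\bar v,L}$}\label{s:statement}

Let $\mathcal{B}\subset G$ be the subgroup of matrices $B=\smat ks0l$ with
$k,l>0$. Then $G=\Gamma\mathcal{B}$ and
$\Gamma\cap\mathcal{B}=\langle T\rangle$. The set $R_r$ of integral
$B\in\mathcal{B}$ with $kl=r$ and $0\leq s<l$ represents the cosets
$\Gamma\backslash\mathcal{M}_r$, where $\mathcal{M}_r$ is the set of integral
matrices of determinant $r$.

\begin{Def}\label{d:hecke}
For $f\colon X\to\C$ and $\psi\in M_{v,\bar v,L}$, set
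\begin{align*}
T_r[f](z)&=r^{\kappa-1}\sum_{B\in R_r}l^{-\kappa}f(Bz),\\
\mathcal{T}_r[\psi](z)&=r^{\kappa-1}\sum_{B\in R_r}l^{-\kappa}
\sum_{\mu\in A(l)}\e\big({-}s\,q_l(\mu)\big)\,\psi_{l\mu}(Bz)\,e_\mu .
\end{align*}
The second function takes values in $\C[A(r)]$, since $A(l)\subseteq A(r)$.
\end{Def}

These are the operators of \cite[Definitions~3.1 and~3.8]{BCJ}, where the
condition $\mu\in A(l)$ is recorded by a symbol $\Delta_r(\mu,k)$ and $sq_l$
is written as $\frac skq_r$.

\begin{Th}\label{t:main}
Let $r$ be a positive integer and $\psi\in M_{v,\bar v,L}$. Then
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $T_r[\langle\psi,\Theta_L\rangle]
=\langle\mathcal{T}_r[\psi],\Theta_{L(r)}\rangle$;
\item[\rm(b)] $\mathcal{T}_r[\psi]\in M_{v,\bar v,L(r)}$.
\end{enumerate}
\end{Th}

We prove the two parts independently in Section~\ref{s:proof}.

\subsection{Slash operators}

Let $\mathcal{E}$ be the space of functions $F(z,t,x)$ on
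$X\times\Q_{>0}\times V$ such that, for each $t$, the functions $F(z,t,\cdot)$
lie in one space $\C[A_{N,t}]$ for all $z$.

\begin{Def}\label{d:slash}
For $F\in\mathcal{E}$ and $B=\smat ks0l\in\mathcal{B}$, define
\begin{align*}
(F|B)(z,t,x)&=l^{-\kappa}\,\e\Big({-}\frac sk\,tq(x)\Big)\,
F\Big(Bz,\frac t{kl},lx\Big),\\
(F|S)(z,t,\cdot)&=j(\tau)^{-1}\,\mathcal{F}_t\big[F(Sz,t,\cdot)\big],
\qquad j(\tau)=\sqrt\tau^{\,2v}\,\overline{\sqrt\tau}^{\,2\bar v}.
\end{align*}
\end{Def}

Both functions lie in $\mathcal{E}$. For $F|B$, this is because $\e(cq(x))$ is
periodic on any lattice when $c\in\Q$. For $F|S$ it follows from
Lemma~\ref{l:fourier}. That lemma also shows that, for fixed $t$, the
operators $|T$ and $|S$ are those of the action \eqref{eq:petersson} for the
lattice $L_{N,t}$.

For $D=\diag(k,l)\in\mathcal{B}$ write $D^*=\diag(l,k)$, so that $DS=SD^*$ as
matrices. Chains of slash operators are read from left to right.

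\begin{lem}\label{l:relations}
For $F\in\mathcal{E}$, $B,B'\in\mathcal{B}$ and diagonal $D\in\mathcal{B}$,
\[
{\rm(i)}\ F|B|B'=F|BB',\qquad
{\rm(ii)}\ F|D|S=F|S|D^*,\qquad
{\rm(iii)}\ F|S|T|S=F|T^{-1}|S|T^{-1}.
\]
\end{lem}

\begin{proof}
(i) We have $BB'=\smat{kk'}{ks'+sl'}0{ll'}$. On the left-hand side the
coefficient of $-tq(x)$ in the phase is
$\frac{s'}{k'}+\frac sk\cdot\frac{l'^2}{k'l'}=\frac{ks'+sl'}{kk'}$, as it is on
the right. The other factors visibly agree.

(ii) At $(z,t,x)$, both sides are multiples of
\[
C\,t^{-n/2}j(\tau)^{-1}\int F\Big(DSz,\frac t{kl},y\Big)\,
\e\Big(\frac tl(x,y)\Big)\,{\rm d}y .
\]
On the left, the substitution $y\mapsto y/l$ gives the multiple
$l^{n-\kappa}$. On the right, $j(l\tau/k)=(l/k)^{v+\bar v}j(\tau)$ gives the
multiple $k^{-\kappa}(k/l)^{v+\bar v}(kl)^{n/2}$. The two are equal because
$\kappa=v+\bar v+\frac n2$.

(iii) For each $t$, this is the relation \eqref{eq:braid} in the action
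\eqref{eq:petersson} for $L_{N,t}$.
\end{proof}

Now suppose that $F\in\mathcal{E}$ is \emph{invariant}, meaning that
$F|S=F|T=F$. For $M\in G$, write $M=\gamma B$ with $\gamma\in\Gamma$ and
$B\in\mathcal{B}$, and put
\[
F^M=F|B .
\]
The matrix $B$ is unique up to left multiplication by powers of $T$. So by
Lemma~\ref{l:relations}(i), $F^M$ is well defined, depends only on the coset
$\Gamma M$, and satisfies
\begin{equation}\label{eq:borel}
F^M|B'=F^{MB'}\qquad\text{for all }B'\in\mathcal{B}.
\end{equation}
The key point is that $S$ obeys the same rule.

\begin{Prop}\label{p:cosets}
If $F$ is invariant, then $F^M|S=F^{MS}$ for all $M\in G$.
\end{Prop}

\begin{proof}
Both sides depend only on $\Gamma M$, so we may take
$M=\smat ks0l\in\mathcal{B}$. We use induction on the denominator of $s/l$.
Left multiplication by a power of $T$ preserves this denominator, so we may
assume $0\leq s<l$.

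If $s=0$, then $M$ is diagonal, and Lemma~\ref{l:relations}(ii) gives
\[
F^M|S=F|S|M^*=F^{M^*}=F^{SM^*}=F^{MS}.
\]

If $s>0$, then $M=DTE$ with $D=\diag(s,l)$ and $E=\diag(k/s,1)$. Insert
$F=F|S$ and apply Lemma~\ref{l:relations}:
\[
F^M|S=F|S|D|T|E|S=F|D^*|S|T|S|E^*=F^{D^*T^{-1}}\,|\,S\,|\,T^{-1}E^* .
\]
Here $D^*T^{-1}=\smat l{-l}0s$, and $-l/s$ has a smaller denominator than
$s/l$, because $0<s/l<1$. By the induction hypothesis and \eqref{eq:borel},
the right-hand side is $F^{M'}$ with
\[
M'=D^*T^{-1}ST^{-1}E^*=D^*STSE^*=SMS .
\]
Since $S\in\Gamma$, we have $F^{M'}=F^{MS}$.
\end{proof}

\subsection{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(b)}]
View a function $X\to\C[A(m)]$ as an element of $\mathcal{E}$ that vanishes for
$t\neq m$. By Lemma~\ref{l:fourier}, it transforms with type $\rho_{L(m)}$ if
and only if it is invariant. In particular $\psi$, placed at $t=1$, is
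invariant.

For $B\in R_r$, the function $\psi|B$ vanishes for $t\neq r$. At $t=r$ it is
supported on $\frac1lL'$, where it equals
$l^{-\kappa}\e(-sq_l(x))\psi_{lx}(Bz)$. Hence Definition~\ref{d:hecke} reads
\begin{equation}\label{eq:cosetsum}
\mathcal{T}_r[\psi]=r^{\kappa-1}\sum_{M\in\Gamma\backslash\mathcal{M}_r}\psi^M .
\end{equation}
By \eqref{eq:borel} and Proposition~\ref{p:cosets}, the operators $|T$ and
$|S$ permute the summands. So $\mathcal{T}_r[\psi]$ is invariant. It is real
analytic by its definition, and therefore lies in $M_{v,\bar v,L(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(a)}]
For $B\in R_r$ we have $Bz=\big(\frac{k\tau+s}l,k\alpha+s\beta,l\beta\big)$,
and so
\[
Q(Bz,lx)=rQ(z,x)+sl\Big(q(x+\beta)-\big(x+\tfrac\beta2,\beta\big)\Big)
=rQ(z,x)+sq_l(x).
\]
Writing the elements of $L'$ as $lx$, we get
\[
\langle\psi,\Theta_L\rangle(Bz)
=\sum_{x\in\frac1lL'}\e\big({-}sq_l(x)\big)\,\psi_{lx}(Bz)\,
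\overline{\e\big(rQ(z,x)\big)} .
\]
Multiply by $r^{\kappa-1}l^{-\kappa}$ and sum over $B\in R_r$.
\end{proof}

\subsection{Algebraic relations satisfied by the operators
$\mathcal{T}_r$}\label{s:relations}

From now on $\psi$ depends on $\tau$ only. The scaling operator of \cite{BCJ}
is $\mathcal{U}_{d^2}[\psi]=\sum_{\nu\in A(d)}\psi_{d\nu}e_\nu$. In our
notation,
\begin{equation}\label{eq:U}
\mathcal{U}_{d^2}[\psi]=d^{\kappa}\,\psi|\diag(d,d).
\end{equation}
By Lemma~\ref{l:relations}, it commutes with $|S$ and $|T$, so it maps
$M_{v,\bar v,L}$ to $M_{v,\bar v,L(d^2)}$. Formulae \eqref{eq:cosetsum} and
\eqref{eq:U} hold equally for a form of type $\rho_{L(m)}$ placed at $t=m$.
The following statement contains both relations of \cite[Theorem~3.18]{BCJ}.

\begin{Prop}
For all positive integers $m$ and $r$,
\[
\mathcal{T}_m\circ\mathcal{T}_r=\sum_{d\mid\gcd(m,r)}d^{\kappa-1}\,
\mathcal{U}_{d^2}\circ\mathcal{T}_{mr/d^2}.
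\]
\end{Prop}

\begin{proof}
By \eqref{eq:cosetsum} and \eqref{eq:borel}, the left-hand side sends $\psi$
to $(mr)^{\kappa-1}\sum\psi^{BB'}$, summed over $B\in R_r$ and $B'\in R_m$. The
classical multiplication law \cite[Theorem~3.24]{Sh} says that, as formal sums
of cosets,
\[
\sum_{B,B'}\Gamma BB'=\sum_{d\mid\gcd(m,r)}d\sum_{B''\in R_{mr/d^2}}\Gamma(dB'').
\]
Finally $\psi^{dB''}=d^{-\kappa}\,\mathcal{U}_{d^2}[\psi^{B''}]$ by
\eqref{eq:U}.
\end{proof}

\section{Comparison to the construction of Bruinier and Stein}\label{s:BS}

Let $\psi$ be holomorphic of weight $(v,0)$, let $m\geq1$, and put
$\xi=\diag(m^2,1)$. Choose $\gamma_i\in\Mp$ such that the matrices
$\xi\gamma_i$ represent $\Gamma\backslash\Gamma\xi\Gamma$. The operator of
Bruinier--Stein \cite[Section~5]{BS} is
\[
T^{\rm(BS)}_{m^2}[\psi]=m^{2v-2}\sum_i\psi'|\gamma_i,\qquad
\psi'(\tau)=\sum_{\lambda\in A}\psi_\lambda(m^2\tau)\,e_{m\lambda}.
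\]

Let $\mathcal{T}^{\rm prim}_{m^2}$ be the part of \eqref{eq:cosetsum}, for
$r=m^2$, that comes from $\Gamma\xi\Gamma$, that is, from matrices with
coprime entries. Define $\mathcal{P}_{m^2}\colon\C[A(m^2)]\to\C[A]$ by
\[
\mathcal{P}_{m^2}[f]=m^{-n}\sum_{\nu\in A(m)}f_\nu\,e_{m\nu}.
\]
For $m$ a power of an odd prime, the next identity is obtained in
\cite[Section~5 and Appendix~A]{BCJ} by evaluating the two sides on each
coset. With Proposition~\ref{p:cosets}, one coset suffices, and $m$ is
arbitrary.

\begin{Prop}
For every positive integer $m$,
$T^{\rm(BS)}_{m^2}=\mathcal{P}_{m^2}\circ\mathcal{T}^{\rm prim}_{m^2}$.
\end{Prop}

\begin{proof}
Applied to functions independent of $z$, Lemma~\ref{l:relations} shows that
$\mathcal{U}_{m^2}\colon\C[A]\to\C[A(m^2)]$ intertwines the two Weil
representations. These are unitary, so its adjoint $m^n\mathcal{P}_{m^2}$ also
intertwines them. (This fact is well known; see for instance \cite{Br}.)

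Now $\psi^\xi=\sum_{\lambda\in A}\psi_\lambda(m^2\tau)e_\lambda$, viewed in
$\C[A(m^2)]$, and hence $\mathcal{P}_{m^2}[\psi^\xi]=m^{-n}\psi'$. As $S$ and
$T$ generate $\Mp$, Proposition~\ref{p:cosets} and \eqref{eq:borel} give
$\psi^{\xi\gamma_i}=\psi^\xi|\gamma_i$. Therefore
\[
\mathcal{P}_{m^2}\circ\mathcal{T}^{\rm prim}_{m^2}[\psi]
=m^{2\kappa-2}\sum_i\mathcal{P}_{m^2}[\psi^\xi]\,\big|\,\gamma_i
=m^{2\kappa-2-n}\sum_i\psi'|\gamma_i ,
\]
and $2\kappa-2-n=2v-2$.
\end{proof}

\end{document}
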